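# Stabilization of maximally discordant mixed states from arbitrary initial states by dissipation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Separable states can carry quantum correlations, and the maximally discordant mixed states (MDMS) of rank 3 are extreme examples. The cavity schemes of Li, Yin, Li, and Shao (arXiv:1908.06594) prepare one of these states, provided that the singlet is initially empty, and hold it until spontaneous emission destroys it. We remove these restrictions using resonantly driven four-level atoms coupled to three lossy cavity modes. With spontaneous emission included, we find the weak-drive steady state in closed form and prove that it attracts every initial state. Two atoms reach any rank-3 MDMS with infidelity $\epsilon/[\epsilon+(1+16C)^2]$, where $\epsilon$ is its Bell-state weight and $C\ge0.09$ is the cooperativity. With $N$ atoms, every pair reaches the separable state of discord $1/3$ with infidelity at most $1/[64C^2N(N-1)]$, which can be made arbitrarily small at any cooperativity. In the bad-cavity limit, ideal Raman couplings make the preparation exact at every drive strength, with the smallest possible number of collective decay channels.

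## I. INTRODUCTION

Entanglement does not exhaust the nonclassical correlations of a composite system. Quantum discord, the part of the mutual information that local measurements cannot recover, is nonzero for most separable states [1]. Galve, Giorgi, and Zambrini identified numerically the two-qubit states of largest discord at given classical correlation and named them maximally discordant mixed states (MDMS) [2]. Those of rank 3 are separable. One of them, the uniform mixture of the triplet states, has discord $1/3$, the largest value found for separable states in Refs. [2,3].

Several groups have proposed producing this mixture by dissipation. Altintas and co-workers obtained it from a common leaky cavity [4] and from global classical noise [5]. López *et al.* wrote down a collective master equation for it [6]. Li *et al.* realized that equation with four-level atoms in lossy cavities [7], adapting the Raman scheme of Dalla Torre *et al.* [8]. All of these mechanisms conserve the singlet population. They cannot remove a singlet that is present at the start or is created later by spontaneous emission. Pumping into symmetric states is known when two-body dissipation is available [9], but the schemes above have no such process.

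Cavity QED offers two effects that can supply one. First, the cavity field can cancel a laser at the position of the atoms and suppress their fluorescence [10]. Second, an excited state that is decoupled from the cavity allows selective optical pumping. This idea has been used to prepare entangled states [11,12], with errors of order $1/C$ in Ref. [11]. Here $C=g^2/(\kappa\gamma)$ is the cooperativity for coupling $g$, cavity decay rate $\kappa$, and spontaneous emission rate $\gamma$.

We combine these effects so that spontaneous emission empties the singlet while cavity decay sets the triplet populations. This improves on Refs. [4–7] in four ways.

(i) The steady state is unique on the whole Hilbert space, with spontaneous emission included and a time-independent Hamiltonian.

(ii) Every rank-3 MDMS can be selected, and its weak-drive error is of order $1/C^2$.

(iii) With $N$ atoms, the error of the state of discord $1/3$ is of order $1/(NC)^2$ for all pairs at once.

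(iv) Raman couplings remove the remaining error in the bad-cavity model. Three collective channels suffice, and we prove that two, the number used in Ref. [7], do not.

Section II recalls the target states and the obstacle to preparing them. Sections III and IV solve the model for two atoms and for $N$ atoms. Section V treats the Raman couplings. Section VI discusses parameters and limitations, and Sec. VII concludes. The Appendix justifies the weak-drive limit. All results are analytical.

## II. BRIEF REVIEW OF THE TARGET STATES

The discord is $QD=S(\rho_B)-S(\rho_{AB})+\min S(\rho_{A|B})$. The last term is the average entropy of $A$ after a measurement on $B$, minimized over measurements. After a flip of the second qubit, the rank-3 MDMS are separable members of the family [2]

$$
\rho_{\epsilon,x}=\epsilon|\Psi^+\rangle\langle\Psi^+|+(1-\epsilon)\big[x|00\rangle\langle00|+(1-x)|11\rangle\langle11|\big],\tag{1}
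$$

where $|\Psi^\pm\rangle=(|01\rangle\pm|10\rangle)/\sqrt2$ and $\epsilon>0$. By the partial-transpose criterion, this state is separable exactly when

$$
\epsilon\le2(1-\epsilon)\sqrt{x(1-x)}.\tag{2}
$$

We treat all states that obey Eq. (2), so nothing below depends on a numerical maximization. The state of discord $1/3$ is $\rho_\star=\rho_{1/3,1/2}$, one third of the triplet projector.

Write $\mathcal D[O]\rho=O\rho O^\dagger-\frac12\{O^\dagger O,\rho\}$ and $S^\alpha=\sum_j\sigma_j^\alpha$, with $\alpha=x,y,z$. The effective equation of Ref. [7] is

$$
\dot\rho=\Gamma_0\big(\mathcal D[S^x]+\mathcal D[S^y]\big)\rho .\tag{3}
$$

It conserves the singlet population $p=\langle\Psi^-|\rho|\Psi^-\rangle$. If spontaneous scattering is modeled by an added term $\eta\sum_{j,\alpha}\mathcal D[\sigma_j^\alpha]$, then $\dot p=2\eta(1-4p)$. The ratio $\eta/\Gamma_0$ is of order $1/C$ for a Raman process. An error of that order therefore builds up during the preparation, and the state eventually becomes $I/4$, which has no discord.

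We use the Uhlmann fidelity $F=(\mathrm{Tr}\sqrt{\sqrt\rho\,\rho'\sqrt\rho})^2$. It never exceeds the super-fidelity used in Ref. [7] (see Ref. [13]), so it is the stricter test.

We also need three standard facts about finite-dimensional Lindblad equations [14]. Call a subspace *invariant* if it is preserved by every jump operator $L$ and by $K=-iH-\frac12\sum L^\dagger L$.

- The support of a steady state is invariant.
- If the steady state is not unique, there are two steady states with orthogonal supports.
- A unique steady state attracts all states exponentially.

These give a *uniqueness criterion* for qubits. Suppose that for each qubit $j$ the jump operators include $\sigma_j^\alpha F_j$ for all three $\alpha$, with $F_j$ invertible. A nonzero invariant subspace $W$ satisfies $\sigma_j^\alpha F_jW=W$ by counting dimensions. Hence $\sigma_j^\alpha\sigma_j^{\alpha'}W=W$. These products generate all operators, so $W$ is the whole space and the steady state is unique.

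## III. TWO FOUR-LEVEL ATOMS IN A LOSSY THREE-MODE CAVITY

Each atom has ground states $|0\rangle,|1\rangle$ and excited states $|e_0\rangle,|e_1\rangle$. Let $\tau_j=|0\rangle_j\langle e_0|+|1\rangle_j\langle e_1|$. A $2\times2$ matrix with subscript $j$ acts on the label $0,1$ of atom $j$ in both manifolds. All fields are resonant, and the interaction-picture Hamiltonian is ($\hbar=1$)

$$
H=g\sum_\alpha\big(a_\alpha^\dagger J_\alpha+J_\alpha^\dagger a_\alpha\big)+\Omega\,(U+U^\dagger),\tag{4}
$$

$$
J_{x,y}=\sum_j\sigma_j^{x,y}\tau_j,\qquad J_z=\sqrt\zeta\sum_j\sigma_j^zM_j^{-1}\tau_j,\qquad U=\sum_jM_j\tau_j^\dagger .
$$

Here $M=\mathrm{diag}(u^{-1/2},u^{1/2})$. The number $u>0$ is the ratio of the two Rabi frequencies, and $\zeta\ge0$ sets the strength of the third mode. The full master equation is

$$
\dot\rho=-i[H,\rho]+\kappa\sum_\alpha\mathcal D[a_\alpha]\rho+\frac\gamma3\sum_{j,\alpha}\mathcal D[\sigma_j^\alpha\tau_j]\rho .\tag{5}
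$$

The last term is independent spontaneous emission on a $1/2\to1/2$ line with total rate $\gamma$. We assume no ordering among the positive constants $g$, $\kappa$, and $\gamma$.

For weak driving we eliminate the excited states by the effective-operator method [15]. A ground state $\psi$ acquires a component $\chi$ with one excited atom and components $a_\alpha^\dagger\xi_\alpha$ with one photon. Their stationary values obey

$$
\tfrac\gamma2\chi+ig\sum_\alpha J_\alpha^\dagger\xi_\alpha=-i\Omega U\psi,\qquad \tfrac\kappa2\xi_\alpha=-igJ_\alpha\chi .\tag{6}
$$

Thus $\chi=-(2i\Omega/\gamma)X\psi$, where

$$
X=\Lambda^{-1}U,\qquad\Lambda=1+4C\sum_\alpha J_\alpha^\dagger J_\alpha .
$$

With $w=4\Omega^2/\gamma$, the ground states evolve according to

$$
\dot\rho=4Cw\sum_\alpha\mathcal D[J_\alpha X]\rho+\frac w3\sum_{j,\alpha}\mathcal D[\sigma_j^\alpha\tau_jX]\rho .\tag{7}
$$

There is no Hamiltonian term, because the back-action $-i\Omega U^\dagger\chi=-\frac w2X^\dagger\Lambda X\psi$ is exactly the damping contained in Eq. (7).

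The Appendix proves the following for any number of atoms. If Eq. (7) has a unique steady state, then for all sufficiently small $\Omega>0$ so does Eq. (5), and that state attracts every initial state of the atoms and the field. Its excitation probability is $O(\Omega^2)$, and its qubit state differs from the steady state of Eq. (7) by $O(\Omega^2)$.

We now solve Eq. (7) for two atoms. Let $\sigma^+=|1\rangle\langle0|$, $\sigma^-=|0\rangle\langle1|$, and $J_\pm=\sum_j\sigma_j^\pm\tau_j$. The drive produces the vectors

$$
\begin{aligned}
U|00\rangle&=u^{-1/2}\big(|e_00\rangle+|0e_0\rangle\big),\qquad U|11\rangle=u^{1/2}\big(|e_11\rangle+|1e_1\rangle\big),\\
\sqrt2\,U|\Psi^\pm\rangle&=u^{-1/2}\big(|e_01\rangle\pm|1e_0\rangle\big)+u^{1/2}\big(|0e_1\rangle\pm|e_10\rangle\big).
\end{aligned}
$$

In the order $00,11,\Psi^+,\Psi^-$, these are eigenvectors of $J_x^\dagger J_x+J_y^\dagger J_y=2(J_+^\dagger J_++J_-^\dagger J_-)$ with eigenvalues $2,2,4,0$. They are also eigenvectors of $J_z^\dagger J_z$, with eigenvalues $2\zeta u,\,2\zeta/u,\,0,\,0$. The corresponding eigenvalues of $\Lambda$ are

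$$
\lambda_{00}=1+8C(1+\zeta u),\quad\lambda_{11}=1+8C(1+\zeta/u),\quad\lambda_+=1+16C,\quad\lambda_-=1.\tag{8}
$$

Hence $X=UD$, where $D$ is diagonal in this basis with entries $1/\lambda_n$.

Equation (8) explains the scheme. The singlet excites a state that is dark to the cavity, so it scatters at the free-space rate. Free-space scattering from the triplet is weaker by a factor of order $C^2$. Cavity emission from the triplet is suppressed by only one power of $C$, but it never creates a singlet.

On ground states $\tau_jU=M_j$. After combining the $x$ and $y$ channels, every jump operator in Eq. (7) has the form $OD$. The operators $O$ are

$$
\sqrt{8Cw}\,u^{\mp1/2}S^\pm,\qquad\sqrt{2w/3}\,u^{\mp1/2}\sigma_j^\pm,\qquad\sqrt{4Cw\zeta}\,S^z,\qquad\sqrt{w/3}\,\sigma_j^zM_j .
$$

Put $\varrho=M^{-2}\otimes M^{-2}$. Since $\sigma_j^\pm\varrho=u^{\pm2}\varrho\,\sigma_j^\pm$, each raising and lowering pair satisfies $O_\pm\varrho O_\pm^\dagger=\varrho O_\mp^\dagger O_\mp$. The remaining $O$ are Hermitian and commute with $\varrho$. Therefore $\sum O\varrho O^\dagger=\varrho T$, with $T=\sum O^\dagger O$.

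The operator $T$ commutes with $S^z$ and with exchange of the atoms. It is thus diagonal in the same basis as $D$ and $\varrho$. Inserting $D^{-1}\varrho D^{-1}$ in Eq. (7) gives $\sum O\varrho O^\dagger-\varrho T=0$. We have found the steady state

$$
\rho_{\rm ss}\propto u^2\lambda_{00}^2|00\rangle\langle00|+u^{-2}\lambda_{11}^2|11\rangle\langle11|+\lambda_+^2|\Psi^+\rangle\langle\Psi^+|+|\Psi^-\rangle\langle\Psi^-| .\tag{9}
$$

It is unique by the criterion of Sec. II, with $F_j=M_jD$.

It remains to match the triplet weights to Eq. (1). Define

$$
y_0=\sqrt{\frac{(1-\epsilon)x}{\epsilon}},\quad y_1=\sqrt{\frac{(1-\epsilon)(1-x)}{\epsilon}},\quad b=\frac{1+8C}{1+16C},\quad z=\frac{8C\zeta}{1+16C}.
$$

The conditions $u\lambda_{00}=y_0\lambda_+$ and $\lambda_{11}/u=y_1\lambda_+$ become

$$
z=\frac{y_0-bu}{u^2}=u\,(y_1u-b).\tag{10}
$$

If $y_0y_1\ge b^2$, the interval $b/y_1\le u\le y_0/b$ is nonempty. Both expressions are nonnegative on it, and they vanish at opposite ends. They therefore coincide somewhere, which gives a solution with $\zeta\ge0$. Equation (2) says that $y_0y_1\ge1/2$, and $b^2\le1/2$ whenever $C\ge1/(8\sqrt2)\approx0.088$. This proves our first result.

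**Result 1.** *Let $C\ge1/(8\sqrt2)$. For every separable state (1), and in particular every rank-3 MDMS, there are $u$ and $\zeta$ for which all solutions of Eq. (7) converge to*

$$
\rho_{\rm ss}=(1-p)\rho_{\epsilon,x}+p|\Psi^-\rangle\langle\Psi^-|,\qquad 1-F=p=\frac{\epsilon}{\epsilon+(1+16C)^2}.\tag{11}
$$

*For small $\Omega>0$, all solutions of the full equation (5) converge to one steady state, whose infidelity is $p+O(\Omega^2)$.*

The singlet admixture reduces the coherence between $|01\rangle$ and $|10\rangle$, so the state (11) is itself separable. The target $\rho_\star$ is obtained at $u=\zeta=1$ for every $C>0$, with

$$
p=\frac1{1+3(1+16C)^2}<\frac1{768\,C^2}.\tag{12}
$$

By the formula for Bell-diagonal states [16], the discord is then $1-h(p)-(1-p)\log_23+h(\frac{2-2p}3)$, where $h$ is the binary entropy. It tends to $1/3$ as $p\to0$.

The relaxation rates at $u=\zeta=1$ follow by substituting the operators below in Eq. (7). We write $\lambda=1+16C$.

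| Component of $\rho$ | Decay rate in units of $w/\lambda^2$ |
|---|---|
| $\boldsymbol\sigma_1+\boldsymbol\sigma_2$ | $16C+4/3$ |
| symmetric traceless part of $\sigma_1^\alpha\sigma_2^{\alpha'}$ | $48C+8/3$ |
| $\boldsymbol\sigma_1-\boldsymbol\sigma_2$ | $\lambda^2-2\lambda/3+1+16C$ |
| $\boldsymbol\sigma_1\times\boldsymbol\sigma_2$ | $\lambda^2+2\lambda/3+1+16C$ |
| $\boldsymbol\sigma_1\cdot\boldsymbol\sigma_2$ | $2\lambda^2+2/3$ |

The singlet population relaxes at a rate above $2w$. The first row is the spectral gap, which approaches $\kappa\Omega^2/(4g^2)$ for large $C$.

## IV. $N$ ATOMS IN A LOSSY THREE-MODE CAVITY

Additional atoms lower the error without any improvement of the cavity. Take $N\ge2$ atoms in Eq. (5), with $u=\zeta=1$. Let $\Pi_k$ project the ground states onto total spin $N/2-k$. The target is

$$
\Sigma_N=\Pi_0/(N+1).
$$

It is the uniform mixture of the product states $|v\rangle^{\otimes N}$, and the reduced state of every pair is $\rho_\star$.

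Let $P_{jl}$ exchange qubits $j$ and $l$. On the ground states define

$$
B_j=\sum_{l\ne j}(1-P_{jl})\ge0,\qquad V=\frac12\sum_jB_j,\qquad Y=\sum_j\tau_j^\dagger B_j .
$$

From $\boldsymbol\sigma_j\cdot\boldsymbol\sigma_l=2P_{jl}-1$ we get $\boldsymbol\sigma_j\cdot\mathbf S=N+2-2B_j$. Also, $1-P_{jl}$ is twice the singlet projector of the pair, which $\sigma_j^\alpha+\sigma_l^\alpha$ annihilates. It follows that, on ground states,

$$
J_\alpha U=S^\alpha,\qquad\sum_\alpha J_\alpha^\dagger S^\alpha=(N+2)U-2Y,\qquad J_\alpha Y=\sum_{j<l}(\sigma_j^\alpha+\sigma_l^\alpha)(1-P_{jl})=0.\tag{13}
$$

With $\lambda=1+4C(N+2)$, we have $\Lambda U=\lambda U-8CY$ and $\Lambda Y=Y$. Hence $X=(U+8CY)/\lambda$, and Eq. (7) becomes

$$
\dot\rho=\frac\Gamma4\sum_\alpha\mathcal D[S^\alpha]\rho+r\sum_{j,\alpha}\mathcal D[\sigma_j^\alpha(B_j+\delta)]\rho+\eta\sum_{j,\alpha}\mathcal D[\sigma_j^\alpha]\rho,\tag{14}
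$$

$$
\Gamma=\frac{16Cw}{\lambda^2},\qquad r=\frac{64C^2w}{3\lambda^2},\qquad\delta=\frac1{8C}.
$$

We have added the last term to allow for extra ground-state noise. Equation (5) itself gives $\eta=0$, since spontaneous emission is already contained in the second term. The steady state is unique because $B_j+\delta$ is invertible. We abbreviate

$$
\vartheta=\delta^2+\eta/r,\qquad\phi(y)=(y+\delta)^2+\eta/r=y^2+2\delta y+\vartheta,\qquad\bar N=N+1.
$$

In sector $k$ a spin multiplet has dimension $d=\bar N-2k$. The identity $\mathbf S^2=N(N+2)-4V$ gives

$$
V=k(\bar N-k)=(\bar N^2-d^2)/4 .
$$

The atoms other than $j$ lie in a sector $k'$ of their own, with multiplet dimension $d'=N-2k'$, and $B_j=V-k'(N-k')$. There are two cases:

$$
k'=k:\quad d'=d-1,\ \ B_j=k;\qquad\qquad k'=k-1:\quad d'=d+1,\ \ B_j=\bar N-k.\tag{15}
$$

Consider the state

$$
\rho_{\rm ss}\propto\sum_kf_k\Pi_k,\qquad f_k=\prod_{i=0}^{k-1}\frac{\phi(i)}{\phi(N-i)}.\tag{16}
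$$

It commutes with $S^\alpha$ and $B_j$. Since $f_{k'}\phi(k')=f_{k'+1}\phi(N-k')$, Eq. (15) shows that $R_j=\phi(B_j)\rho_{\rm ss}$ depends on $k'$ alone. Thus $R_j$ acts as the identity on atom $j$. That atom contributes $r\sum_\alpha(\sigma_j^\alpha R_j\sigma_j^\alpha-R_j)=0$ to Eq. (14), so Eq. (16) is the steady state.

To bound both the error and the convergence time, we follow the total spin, as is usual for identical local noise [17]. On a function $f$ of the total spin, the adjoint generator of Eq. (14) acts as

$$
\mathcal L^\dagger f=4r\sum_j\phi(B_j)(E_jf-f),\qquad E_jf=\frac14\Big(f+\sum_\alpha\sigma_j^\alpha f\sigma_j^\alpha\Big).
$$

The map $E_j$ is the normalized partial trace over atom $j$. It averages $f$ over $d=d'\pm1$ with weights $(d'\pm1)/(2d')$. In particular $E_j(1/d)\le1/d'$, with equality unless $d'=1$.

Within sector $k$, let $n_\pm$ be the sum over $j$ of the projectors onto $d'=d\pm1$. Then $n_++n_-=N$ and $(\bar N-k)n_++kn_-=2V$. Solving these equations gives

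$$
n_+=\frac{k(d+1)}d,\qquad n_-=\frac{(\bar N-k)(d-1)}d .
$$

Substitution yields the operator inequality

$$
\mathcal L^\dagger\frac1d\le\frac{4r}{d^2}\Big[(\bar N-k)\phi(k)-k\,\phi(\bar N-k)\Big]=4r\,\frac{\vartheta-V}{d}.\tag{17}
$$

For $d=1$ the positive term in the bracket does not arise, because $n_-=0$, so the inequality holds there too.

In the steady state, Eq. (17) gives $\langle V/d\rangle\le\vartheta\langle1/d\rangle$. Both $V$ and $1/d$ increase with $k$, so $\langle V\rangle\langle1/d\rangle\le\langle V/d\rangle$. Consequently

$$
\langle V\rangle_{\rm ss}\le\vartheta .\tag{18}
$$

By rotation and permutation symmetry, each pair is in the state $(1-p)\rho_\star+p|\Psi^-\rangle\langle\Psi^-|$, with $\langle V\rangle=N(N-1)p$. Moreover $V\ge N(1-\Pi_0)$, and the fidelity of $\rho_{\rm ss}$ with $\Sigma_N$ is $\langle\Pi_0\rangle$. Equation (18) therefore bounds both errors.

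For the time dependence, put $Z=\bar N/d-1$. It satisfies $\frac2{N-1}(1-\Pi_0)\le Z\le N$. Equation (17) implies

$$
\mathcal L^\dagger Z\le4r\vartheta(Z+1)-r\bar N(\bar N+d)Z\le-\nu Z+4r\vartheta,\qquad\nu=r(\bar N^2-4\vartheta).
$$

If $\nu>0$, integration gives, for every initial state,

$$
1-\langle\Pi_0\rangle_t\le\frac{N-1}2\Big(Ne^{-\nu t}+\frac{4r\vartheta}\nu\Big).\tag{19}
$$

The left side is the trace distance between $\Sigma_N$ and the average of $\rho(t)$ over all collective rotations.

The first term of Eq. (14) carries out this average. It commutes with the other terms, which are rotationally covariant, and it damps tensors of rank $\ell$ at the rate $\Gamma\ell(\ell+1)/2$. Its effect is a random rotation distributed according to the heat kernel on $SO(3)$. By Parseval's identity, the $L^1$ distance of that kernel from the uniform density is at most

$$
\Big[\sum_{\ell\ge1}(2\ell+1)^2e^{-\ell(\ell+1)\Gamma t}\Big]^{1/2}\le4e^{-\Gamma t}\qquad(\Gamma t\ge1).
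$$

The trace distance between $\rho(t)$ and its rotational average is thus at most $3e^{-\Gamma t}$ at all times, since this bound is trivial for $\Gamma t<1$. Combining it with Eq. (19) completes the second result.

**Result 2.** *For all $N\ge2$ and $C>0$, Eq. (14) has the unique steady state (16). With $\vartheta=1/(64C^2)+\eta/r$, the infidelity of every pair and that of the whole ensemble obey*

$$
p\le\frac{\vartheta}{N(N-1)},\qquad1-F(\rho_{\rm ss},\Sigma_N)\le\frac\vartheta N .\tag{20}
$$

*If $4\vartheta<(N+1)^2$, every solution of Eq. (14) satisfies*

$$
\frac12\|\rho(t)-\Sigma_N\|_1\le3e^{-\Gamma t}+\frac{N(N-1)}2e^{-\nu t}+\frac{2(N-1)\vartheta}{(N+1)^2-4\vartheta}.\tag{21}
$$

*For $\eta=0$ and small $\Omega>0$, the unique steady state of the full equation (5) obeys Eq. (20) up to $O(\Omega^2)$.*

Choosing $N$ large and then $\Omega$ small makes the error arbitrarily small at any fixed cooperativity. The bounds (20) are asymptotically sharp as $N\to\infty$ at fixed $C$ and $\vartheta$. Indeed, the weight of sector $1$ relative to sector $0$ is $\vartheta(N-1)^2/[(N+1)\phi(N)]\sim\vartheta/N$.

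In the same limit $\nu\to4w/3$, so the symmetric subspace is reached in a time of order $(\ln N)/w$. Randomizing the orientation takes longer, about $1/\Gamma\simeq CN^2/w$.

## V. ATOMS IN A STRONGLY LOSSY CAVITY WITH RAMAN COUPLINGS

The residual error arises because the cavity field cancels the laser only up to a fraction $1/\lambda$. Ground-state Raman couplings of the kind used in Refs. [7,8] can supply the missing field. Keep $u=\zeta=1$ and replace $J_\alpha$ in Eq. (4) by $J_\alpha+\beta S^\alpha$, where $S^\alpha$ now acts only on atoms in the ground manifold. For a strongly damped cavity the modes are eliminated as in Ref. [7], which leaves

$$
\dot\rho=-i\Omega[U+U^\dagger,\rho]+4C\gamma\sum_\alpha\mathcal D[J_\alpha+\beta S^\alpha]\rho+\frac\gamma3\sum_{j,\alpha}\mathcal D[\sigma_j^\alpha\tau_j]\rho .\tag{22}
$$

We retain all atomic levels and no longer assume that $\Omega$ is small. Choose

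$$
\beta=-\frac{i\Omega}{2C\gamma(N+2)}.\tag{23}
$$

By Eq. (13), the no-jump operator acts on a ground state as

$$
K\psi=-2C\gamma|\beta|^2\,\mathbf S^2\psi+4C\gamma\beta\,Y\psi .\tag{24}
$$

Since $Y\Pi_0=0$, symmetric ground states are never excited. They evolve under $4C\gamma|\beta|^2\sum_\alpha\mathcal D[S^\alpha]$, so $\Sigma_N$ is stationary.

To prove uniqueness, let $W$ be a nonzero invariant subspace and $W_0$ its intersection with the ground manifold. Applying spontaneous-emission jumps to a vector of $W$ for as long as the result is nonzero shows that $W_0\ne0$. The cavity jumps show that each $S^\alpha$ preserves $W_0$. Applying $\sigma_j^-\tau_j$ to Eq. (24) shows that each $\sigma_j^-B_j$ preserves it as well.

Choose an eigenvector $\psi\in W_0$ of $S^z$ with the fewest atoms in $|1\rangle$. The operator $\sigma_j^-B_j$ lowers that number, so it annihilates $\psi$. Writing $q_j=\sigma_j^+\sigma_j^-$, we find

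$$
0=\sum_jq_jB_j\psi=\sum_{j<l}(q_j+q_l)(1-P_{jl})\psi=V\psi,
$$

because a singlet has exactly one atom in $|1\rangle$. Thus $\psi$ is symmetric. The $S^\alpha$ act irreducibly on the symmetric subspace, so $W$ contains all of it. No two nonzero invariant subspaces are therefore orthogonal, and the steady state is unique.

We next show that the third channel is necessary. Consider two atoms with any finite number of levels. Let the Hamiltonian and every jump operator be *one-body*, meaning of the form $A\otimes1+1\otimes A'$. Equations (3) and (22) are of this kind. Suppose that $\rho_\star$ is stationary, so that the triplet subspace is invariant.

First, a one-body operator that preserves the triplet maps $|vv\rangle$ to a symmetric two-qubit vector for every qubit state $v$. This forces $A$ and $A'$ to preserve the qubit spaces. Their restrictions $a,a'$ obey $(a-a')v\parallel v$ for all $v$, so $a-a'$ is a scalar. Moving a scalar from one term to the other, we may take $a=a'$. The singlet is then an eigenvector of the operator. This applies to every jump operator.

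Second, write the traceless part of the restriction $a_i$ of the $i$th jump as $\mathbf n_i\cdot\boldsymbol\sigma$. Stationarity of $\rho_\star$ requires $\sum_i[a_i,a_i^\dagger]=0$, or $\sum_i\mathbf n_i\times\mathbf n_i^*=0$. The matrix $\sum_i\mathbf n_i\mathbf n_i^\dagger$ is therefore real. Call a jump a *collective channel* if $\mathbf n_i\neq0$. With at most two such channels the matrix has a real null vector, which a common rotation takes to the $z$ axis. Every $a_i$ then has equal diagonal entries.

Third, consider the action of $K$ on the two-qubit space. The block that stays in this space is a one-body operator plus an exchange-symmetric one. It preserves the triplet, so by the first step it has the singlet as an eigenvector. The block that takes atom 1 to a given extra level has the form $\langle0|\otimes b_0+\langle1|\otimes b_1$, where $b_0$ and $b_1$ are linear combinations of $1$ and the $a_i$. It vanishes on the triplet, so

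$$
b_0|0\rangle=0,\qquad b_1|1\rangle=0,\qquad b_0|1\rangle+b_1|0\rangle=0 .
$$

With equal diagonal entries, the first two conditions give $b_0\propto|0\rangle\langle1|$ and $b_1\propto|1\rangle\langle0|$. The third then gives $b_0=b_1=0$. The same holds for atom 2, and no term takes both atoms out of the qubit space. The singlet is thus an eigenvector of $K$ and of all jumps, so it is a second steady state.

**Result 3.** *Under condition (23), $\Sigma_N$ is exactly the unique, globally attractive steady state of Eq. (22), for all $N\ge2$ and all $C,\gamma,\Omega>0$. Conversely, a one-body master equation for two atoms whose unique steady state is $\rho_\star$ has at least three collective channels.*

The third step also shows that levels outside the qubit space are needed, whatever the number of channels. Related obstructions, and their removal by extra levels, are known for pure entangled targets [18].

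## VI. DISCUSSION

Equation (12) gives an infidelity of $1/868\approx1.2\times10^{-3}$ already at $C=1$. The values $(g,\kappa,\gamma)=2\pi\times(14.4,0.66,3)$ MHz used in Ref. [7] correspond to $C\approx105$ and give $1.2\times10^{-7}$. For these values Ref. [7] reports super-fidelities of $99.41\%$ and $99.56\%$, which imply infidelities of at least $4.4\times10^{-3}$. Those figures describe a transient at finite drive, whereas ours is the stationary error in the weak-drive limit. For a poor cavity with $C=0.1$ and $N=100$, Eq. (20) with $\eta=0$ bounds the pair infidelity by $1.6\times10^{-4}$.

At $u=1$ the cavity couplings in Eq. (4) are those of a $1/2\to1/2$ dipole transition with three orthogonal polarizations, as crossed cavities could provide. The drive must have the same sign on the two $\pi$ transitions, while $\pi$-polarized light gives $\sigma^z\tau^\dagger$. One possibility is to detune the laser by $\omega$ and modulate the excited-state Zeeman splitting at that frequency. The resonant part of $\sigma^z\tau^\dagger e^{-i\omega t}e^{im\sigma^z\sin\omega t}$ is $\mathcal J_1(m)\tau^\dagger$, where $m$ is the modulation index and $\mathcal J_1$ is a Bessel function. This has the required form, although we have not analyzed the off-resonant corrections. Targets with $x=1/2$ then need only a choice of $\zeta$. Targets with $x\ne1/2$ also need unequal drives and unequal couplings of the third mode.

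Our results have the following limits.

- The constants in the $O(\Omega^2)$ corrections depend on the other parameters, including $N$, and we have not estimated them. In practice, ground-state noise sets a lower limit on the drive through the term $\eta/r$ in Eq. (20).
- Result 3 includes spontaneous emission from $|e_0\rangle$ and $|e_1\rangle$. Like Eq. (3), it neglects the finite cavity lifetime and scattering from the levels that mediate the Raman coupling. Results 1 and 2 make neither approximation.
- The entangled rank-2 MDMS are not covered.

A separable target can of course also be assembled by random local operations in each run. The task solved here is the autonomous one, in which fixed couplings prepare the state and restore it after any disturbance.

## VII. SUMMARY

We have shown that spontaneous emission and cavity decay together stabilize every rank-3 maximally discordant mixed state from an arbitrary initial state. The weak-drive steady state is known exactly, and its infidelity falls as $1/C^2$. For the state of discord $1/3$, an ensemble of $N$ atoms reduces the pair infidelity to order $1/(NC)^2$, with an explicit bound on the convergence time. In the bad-cavity model, Raman couplings make that state exactly stationary and globally attractive at any drive strength. Three collective channels are necessary and sufficient for this.

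## APPENDIX: THE WEAK-DRIVE LIMIT OF EQ. (5)

Write the generator of Eq. (5) as $\mathcal L_0+\Omega\mathcal L_1$, with $\mathcal L_1=-i[U+U^\dagger,\cdot\,]$. Let $\hat n$ count photons and excited atoms, and let $P_g$ project onto $\hat n=0$. We work in the Banach space with norm

$$
\|R\|=\|(1+\hat n)^{1/2}R\,(1+\hat n)^{1/2}\|_1 .
$$

Every element is a combination of four positive elements of no larger norm, so estimates for states extend to the whole space. The map $\mathcal L_1$ is bounded, because $U$ is bounded and changes $\hat n$ by one.

At $\Omega=0$ the Hamiltonian conserves $\hat n$ and every jump lowers it. Hence $\langle\hat n\rangle_t\le e^{-\mu t}\langle\hat n\rangle_0$ with $\mu=\min(\kappa,\gamma)$, and $e^{t\mathcal L_0}$ is uniformly bounded. For a state, the Cauchy–Schwarz inequality gives

$$
\|\rho_t-P_g\rho_tP_g\|\le2\langle\hat n\rangle_t+2\sqrt{2\langle\hat n\rangle_t}.
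$$

Since $P_g\rho_tP_g$ is stationary under $\mathcal L_0$, the semigroup converges exponentially in operator norm to a projection $\mathcal P$. Its range is the finite-dimensional space of ground-state operators. We have $\mathcal P\mathcal L_0=0$, and $\mathcal P$ annihilates coherences between different values of $\hat n$.

Fix $t_0$ with $\|e^{t_0\mathcal L_0}-\mathcal P\|<1/4$. The Dyson series shows that $e^{t_0(\mathcal L_0+\Omega\mathcal L_1)}$ is analytic in $\Omega$. A separated part of the spectrum of an analytic family of bounded operators has an analytic spectral projection of constant rank [19]. For small $\Omega$, the space therefore splits into an exponentially decaying part and a slow invariant subspace.

The slow subspace consists of the operators $\mathcal E_\Omega R$, where $R$ is a ground-state operator, $\mathcal E_\Omega=1+\Omega\mathcal E_1+\cdots$ is analytic, and $\mathcal P\mathcal E_\Omega R=R$. Its generator $\mathcal G_\Omega$ satisfies

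$$
(\mathcal L_0+\Omega\mathcal L_1)\mathcal E_\Omega=\mathcal E_\Omega\mathcal G_\Omega,\qquad\mathcal G_\Omega=\Omega\,\mathcal P\mathcal L_1\mathcal E_\Omega .\tag{A1}
$$

The first-order term of $\mathcal G_\Omega$ vanishes, because $\mathcal L_1R$ is a coherence between $\hat n=0$ and $\hat n=1$. Thus $\mathcal L_0\mathcal E_1R=-\mathcal L_1R$, with $\mathcal P\mathcal E_1=0$. The unique solution is

$$
\mathcal E_1R=\Xi R+R\,\Xi^\dagger,\qquad K_0\Xi=iUP_g,
$$

where $K_0$ is the no-jump operator of $\mathcal L_0$. This is Eq. (6), with $\Omega\,\Xi\psi=\chi+\sum_\alpha a_\alpha^\dagger\xi_\alpha$.

The ground block of $\mathcal L_1\mathcal E_1R$ is $-iU^\dagger\Xi R+iR\,\Xi^\dagger U$. Its one-excitation block is $-K_0\Xi R\,\Xi^\dagger-\Xi R\,\Xi^\dagger K_0^\dagger$. The other blocks are coherences, which $\mathcal P$ annihilates. Using $\mathcal P\mathcal L_0(\Xi R\,\Xi^\dagger)=0$, we obtain

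$$
\mathcal G_\Omega R=\Omega^2\Big[-iU^\dagger\Xi R+iR\,\Xi^\dagger U+\sum_LL\,\Xi R\,\Xi^\dagger L^\dagger\Big]+O(\Omega^3),\tag{A2}
$$

where $L$ runs over the jump operators of Eq. (5). The leading term is Eq. (7).

Now suppose that Eq. (7) has a unique steady state. At $\Omega=0$, the analytic matrix $\Omega^{-2}\mathcal G_\Omega$ has a simple zero eigenvalue, and its other eigenvalues have negative real parts. This persists for small $\Omega$, because trace preservation keeps one eigenvalue at zero. Every state of finite mean photon number therefore converges to a single steady state, which is analytic in $\Omega$ and tends to that of Eq. (7). Such states are dense and the evolution contracts trace distances, so all initial states converge to it.

Finally, conjugation by $(-1)^{\hat n}$ reverses the sign of $\Omega$. It changes neither the excitation probability nor the qubit state, which is obtained by tracing out the photons and the ground/excited label. Both are therefore even in $\Omega$, and their corrections are $O(\Omega^2)$. The steady states in Results 1 and 2 are positive definite on the support of the target. The fidelity is analytic near such states, so its correction is also $O(\Omega^2)$.

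## REFERENCES

[1] H. Ollivier and W. H. Zurek, Phys. Rev. Lett. **88**, 017901 (2001); L. Henderson and V. Vedral, J. Phys. A **34**, 6899 (2001).

[2] F. Galve, G. L. Giorgi, and R. Zambrini, Phys. Rev. A **83**, 012102 (2011).

[3] A. Al-Qasimi and D. F. V. James, Phys. Rev. A **83**, 032101 (2011).

[4] F. Altintas and R. Eryigit, arXiv:1110.3418.

[5] F. Altintas, A. Kurt, and R. Eryigit, arXiv:1207.5354.

[6] C. E. López, F. Albarrán-Arriagada, S. Allende, and J. C. Retamal, EPL **120**, 10003 (2017).

[7] X. X. Li, H. D. Yin, D. X. Li, and X. Q. Shao, arXiv:1908.06594.

[8] E. G. Dalla Torre, J. Otterbach, E. Demler, V. Vuletić, and M. D. Lukin, Phys. Rev. Lett. **110**, 120402 (2013).

[9] S. Diehl *et al.*, Nat. Phys. **4**, 878 (2008); M. Foss-Feig, A. J. Daley, J. K. Thompson, and A. M. Rey, Phys. Rev. Lett. **109**, 230501 (2012); P. Schindler *et al.*, Nat. Phys. **9**, 361 (2013).

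[10] P. M. Alsing, D. A. Cardimona, and H. J. Carmichael, Phys. Rev. A **45**, 1793 (1992); S. Zippilli, G. Morigi, and H. Ritsch, arXiv:quant-ph/0402152.

[11] M. J. Kastoryano, F. Reiter, and A. S. Sørensen, Phys. Rev. Lett. **106**, 090502 (2011); F. Reiter, M. J. Kastoryano, and A. S. Sørensen, New J. Phys. **14**, 053022 (2012).

[12] J. Cho, S. Bose, and M. S. Kim, arXiv:1008.4088; J. Busch *et al.*, arXiv:1105.5151.

[13] J. A. Miszczak, Z. Puchała, P. Horodecki, A. Uhlmann, and K. Życzkowski, Quantum Inf. Comput. **9**, 103 (2009).

[14] B. Baumgartner and H. Narnhofer, J. Phys. A **41**, 395303 (2008); S. G. Schirmer and X. Wang, Phys. Rev. A **81**, 062306 (2010).

[15] F. Reiter and A. S. Sørensen, Phys. Rev. A **85**, 032111 (2012).

[16] S. Luo, Phys. Rev. A **77**, 042303 (2008).

[17] B. A. Chase and J. M. Geremia, Phys. Rev. A **78**, 052101 (2008).

[18] T. Brown *et al.*, Nat. Commun. **13**, 3994 (2022); A. Pocklington and A. A. Clerk, PRX Quantum **5**, 040305 (2024).

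[19] T. Kato, *Perturbation Theory for Linear Operators* (Springer, Berlin, 1976), Chap. VII, Sec. 1.3.
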